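\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Res}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cat}{cat}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\bf Infinitely Many Solutions of the Scalar Field Equation with an
Axially Symmetric Potential and Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the eigenvalue problem for the scalar field equation in $\R^N$,
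$N\ge2$, has an unbounded sequence of eigenvalues whenever the potential is
bounded, has a positive limit at infinity, and is invariant under the rotations
of one plane. No further condition is placed on its sign, size, regularity, or
rate of convergence. The eigenfunctions are nodal and break the symmetry. In
particular, every radial potential in this class has infinitely many nonradial
eigenfunctions, also in dimensions two and three.
\end{abstract}

\section{Introduction}

Let $N\ge2$, let $p>2$ with $p<2N/(N-2)$ if $N\ge3$, and let $V\in
L^\infty(\R^N)$ satisfy
\begin{equation}\label{lim}
\lim_{|x|\to\infty}V(x)=V^\infty>0.
\end{equation}
We are concerned with the eigenvalue problem
\begin{equation}\label{ev}
-\Delta u+V(x)\,u=\lambda\,|u|^{p-2}u,\qquad
u\in\M=\big\{u\in H^1(\R^N):|u|_p=1\big\}.
\end{equation}
On a bounded domain this problem has an unbounded sequence of eigenvalues. In
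$\R^N$ mass can escape to infinity, and there are two established ways of
preventing this.

The first is to restore compactness by a large symmetry group. For radial $V$ it
gives infinitely many radial solutions (Strauss \cite{St}, Berestycki and Lions
\cite{BeL}), and infinitely many nonradial ones if $N=4$ or $N\ge6$ (Bartsch and
Willem \cite{BW}; see Lorca and Ubilla \cite{LU} for $N=5$). It gives no
nonradial solutions if $N=2,3$. It also fails for potentials that are only
symmetric about an axis, since mass can escape along the axis.

The second is to prescribe how $V$ approaches its limit. Bahri and Lions
\cite{BaL} found a positive solution under an exponential upper bound on
$V-V^\infty$. Under an exponential lower bound on $V^\infty-V$, Clapp and Weth
\cite{CW} found a finite number of solutions. Under a bound of the same kind and
smallness conditions, Perera and Tintarev \cite{PT} showed that the second
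minimax level is an eigenvalue, and they proved symmetry breaking at the levels
$2,\dots,N$. Cerami, Devillanova, and Solimini \cite{CDS} obtained infinitely
many solutions when $V$ increases slowly to its limit and its angular derivatives
are dominated by the radial one. For slow convergence from above, infinitely many
solutions are known under various additional hypotheses
\cite{WY,CPS,dPWY,MP,Zh}. Conditions on the rate are also needed in the known
results for finite symmetry groups and for planar symmetry (Hirata \cite{Hi},
Devillanova and Solimini \cite{DS}).

Our main result needs neither compactness nor a rate. Write
$x=(x',z)\in\R^2\times\R^n$ with $n=N-2$, and let $D_k$ be the dihedral group of
order $2k$ acting on $x'$.

\begin{theorem}\label{main}
Assume that $V\in L^\infty(\R^N)$ satisfies \eqref{lim} and depends only on
$|x'|$ and $z$. Then for every sufficiently large $k$ the problem \eqref{ev} has
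a nodal $D_k$-invariant solution $u_k$ with eigenvalue
\[
\lambda=\big(\kappa+o(1)\big)\,k^{(p-2)/p},
\]
where $\kappa>0$ depends only on $N$, $p$, and $V^\infty$. The only rotations of
the $x'$-plane that fix $u_k$ are those in $D_k$.
\end{theorem}

The function $V-V^\infty$ may change sign and decay arbitrarily slowly or
quickly, and $-\Delta+V$ may be indefinite or have a kernel. In dimensions two
and three the theorem covers, after a rotation, every potential satisfying
\eqref{lim} that is invariant under an infinite subgroup of $O(N)$. Condition
\eqref{lim} cannot be replaced by $\inf V>0$. For $V=2+\arctan z_1$, testing
\eqref{ev} with $\partial_{z_1}u$ shows that there is no solution.

\begin{corollary}\label{rad}
If $V\in L^\infty(\R^N)$ is radial and satisfies \eqref{lim}, then \eqref{ev} has
nonradial solutions with arbitrarily large eigenvalues, in every dimension
$N\ge2$.
\end{corollary}

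For constant $V$ this is due to Musso, Pacard, and Wei \cite{MPW}. It has
recently been extended to general autonomous nonlinearities by Jing, Liu, and Liu
and by Teng and Wang (see \cite{TW}). The same proof as for Theorem \ref{main}
applies to finite groups of large order.

\begin{theorem}\label{fin}
Let $V^\infty,v>0$, and let $\varrho(r)$ be a bounded function that tends to $0$
as $r\to\infty$. There is a $k_0$ such that \eqref{ev} has a nodal solution
whenever $V\ge v$, $|V(x)-V^\infty|\le\varrho(|x|)$, and $V$ is $D_k$-invariant
for some $k\ge k_0$.
\end{theorem}

Both theorems rest on a special periodic solution of the problem at infinity. By
scaling we take $V^\infty=1$ from now on. Put $f(u)=|u|^{p-2}u$ and
$F(u)=|u|^p/p$. Write the points of the slab $\Omega_\ell=(0,\ell)\times\R^{n+1}$
as $(t,y)$ with $y=(y_0,z)$. A {\em string} of length $\ell$ is a solution $U\in
H^1(\Omega_\ell)$ of
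\begin{equation}\label{aut}
-\Delta U+U=f(U)
\end{equation}
with Neumann boundary conditions. We extend it by reflection to a
$2\ell$-periodic function of $t$. Its energy is $\int_{\Omega_\ell}\mathcal L(U)$,
where $\mathcal L(U)=\frac12(|\nabla U|^2+U^2)-F(U)$. Its {\em tension} and {\em
moment} are
\begin{equation}\label{tm}
\tau(U)=\int_{\R^{n+1}}\big(\mathcal L(U)-U_t^2\big)\,dy,\quad
M(U)=\int_{\R^{n+1}}y\,\big(\mathcal L(U)-U_t^2\big)\,dy,
\end{equation}
with $M=(M_0,\dots,M_n)$. Neither depends on $t$ (Lemma \ref{id}).

\begin{theorem}\label{string}
There are a compact interval $\I$, an interior point $\ell_0$ of $\I$, and a
$C^1$ family of strings $U_\ell(t,y_0,|z|)$ of length $\ell\in\I$, with energy
$e(\ell)$, such that
\begin{enumerate}
\item\label{s1} $e'(\ell_0)=\tau(U_{\ell_0})=0$, and $e''<0$ on $\I$;
\item\label{s2} the Neumann kernel of $-\Delta+1-f'(U_\ell)$ has as a basis the
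$2n+1$ functions $\partial_{y_0}U_\ell$, $\partial_{z_j}U_\ell$,
$(y_0\partial_{z_j}-z_j\partial_{y_0})U_\ell$;
\item\label{s3} $M_0(U_{\ell_0})\ne0$;
\item\label{s4} $U_{\ell_0}$ is nodal and has minimal period $2\ell_0$.
\end{enumerate}
\end{theorem}

We bend $k$ periods of this string into a ring of radius $k\ell/\pi$. The energy
per half period is then $e(\ell)+o(1)$, whatever the potential is. Since $e$ has
a strict maximum, the ring selects its own radius. By contrast, the rings in
\cite{WY,dPWY} are held in place by the potential. The polygons in \cite{MPW}
have bumps whose spacing grows with their number, so they are not adapted to a
slowly decaying potential. Our ring can still slide along the axis, and we locate
it by a category argument that uses \ref{s3}.

The string is a balanced network of chains of positive and negative bumps. This
idea comes from Malchiodi \cite{Ma}, from \cite{MPW}, and from Ao, Musso, Pacard,
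and Wei \cite{AMPW}, following Kapouleas's work on surfaces of constant mean
curvature. The reductions are of the usual Lyapunov--Schmidt type, and category
on the reduced space is used in the spirit of \cite{AMS}. Lemma \ref{uniq}
follows the method of proving local uniqueness by Pohozaev identities \cite{DLY}.
We do not settle the problem for potentials with no symmetry, and we do not
identify our eigenvalues with minimax levels.

\section{Preliminaries}

Solutions of \eqref{ev} with $\lambda>0$ are multiples of the nontrivial
solutions of
\begin{equation}\label{eq}
\Res(u):=-\Delta u+Vu-f(u)=0,\qquad u\in H^1(\R^N),
\end{equation}
with $\lambda=|u|_p^{p-2}$. These are the critical points of
$E(u)=\int\frac12(|\nabla u|^2+Vu^2)-F(u)$, and they satisfy
$E(u)=(\frac12-\frac1p)|u|_p^p$. In this section and the next $V\equiv1$. By the
maximum principle and elliptic estimates, a string and its first two derivatives
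are $O(e^{-|y|/2})$. With the convention $z_0=1$, put
\[
P_j(u,\Omega)=\int_\Omega z_j\,\big(|\nabla_zu|^2+u^2-2F(u)\big),\qquad
j=0,\dots,n.
\]

\begin{lemma}\label{id}
If $u\in H^1(\R^N)$ solves \eqref{aut}, then $P_j(u,\R^N)=0$ for all $j$. If $U$
is a string, then \eqref{tm} does not depend on $t$, and
\[
P_0(U,\Omega_\ell)=\ell\,\tau(U),\qquad P_j(U,\Omega_\ell)=\ell\,M_j(U)\quad(j\ge1).
\]
Along a $C^1$ family of strings, $e'(\ell)=\tau(U_\ell)$.
\end{lemma}

\begin{proof}
The tensor $S=\mathcal L(u)\,\mathrm{Id}-\nabla u\otimes\nabla u$ is divergence
free. Hence $\int S:DX=0$ for polynomial vector fields $X$ tangent to the
boundary. The integrand of $P_0$ is the sum of the first two diagonal entries of
$S$, so the first claim follows by taking $X=(x',0)$ and
$X=(z_jx',-\frac12|x'|^2e_j)$. For a string, the same fields with $x'$ replaced by
$(0,y_0)$ give $\int z_jS_{y_0y_0}=0$. The vector $\int S_{ty}\,dy$ is constant in
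$t$ and vanishes at $t=0$. Therefore $\int S_{tt}\,dy$ and $\int yS_{tt}\,dy$ are
constant, and the formulas for $P_j$ follow. For the last claim, rescale $t$ to
$(0,1)$, differentiate the energy, and use the equation.
\end{proof}

Let $w$ be the positive radial solution of \eqref{aut} in $H^1(\R^N)$. It is
unique, and the kernel of $-\Delta+1-f'(w)$ is spanned by the first derivatives
of $w$ (Kwong \cite{Kw}, Ni and Takagi \cite{NT}). Moreover, $w$ is comparable to
$(1+|x|)^{-(N-1)/2}e^{-|x|}$ and $|D^jw|\le C_jw$. Fix $\beta\in(0,1/20]$ with
\begin{equation}\label{beta}
(p-1)\big(\tfrac12-\beta\big)\ge\tfrac12+2\beta .
\end{equation}
Let $G$ be the kernel of $(1-\Delta)^{-1}$. We have $f(w)*w=G*(f(w)*f(w))$, and
the radial function $f(w)*f(w)$ and its derivatives are $O(e^{-(1+2\beta)|x|})$.
So the mean value property for $1-\Delta$ gives
\begin{equation}\label{psi}
f(w)*w=\Psi(|x|)+O(e^{-(1+\beta)|x|})\quad\text{in }C^2\text{ as }|x|\to\infty,
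\end{equation}
where $\Psi$ is a positive multiple of $G$. The Bessel asymptotics give
\begin{equation}\label{bes}
-\Psi'(r)\sim c\,r^{-(N-1)/2}e^{-r},\qquad
-\frac{r\Psi''(r)}{\Psi'(r)}=r+\frac{N-1}2+o(1).
\end{equation}

Let $d$ be large and put $\eps=e^{-d}$. We write $a\lesssim b$ if $|a|\le Cd^Cb$
with $C$ independent of $d$. A {\em configuration} consists of $\ell>0$ and
finitely many points $x_i\in\overline\Omega_\ell$ with signs $\sigma_i=\pm1$,
extended to $\R^N$ by reflection. It is {\em admissible} if
\begin{itemize}
\item $\ell$, the number of points in $\overline\Omega_\ell$, and their
coordinates are $\lesssim1$;
\item two distinct points are either at distance $d+O(1)$, and then form a {\em
bond}, or at distance at least $6d/5$;
\item every bond that meets $\Omega_\ell$ lies in $\overline\Omega_\ell$;
\item all points are at distance at least $(\frac12-\frac\beta4)d$ from
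$\Pi=\{t=\ell/2\}$.
\end{itemize}
When a configuration is varied, points on $\partial\Omega_\ell$ stay there. As
coordinates $\xi$ we take $\ell$ and the positions of the points, with $t$
measured from the nearer boundary component. Give a point or a bond the weight
$m=\frac12$ if it lies in $\partial\Omega_\ell$ and $m=1$ otherwise, and put
\[
H(\xi)=-\sum_{\text{bonds in }\overline\Omega_\ell}m_{ij}\,\sigma_i\sigma_j\,
\Psi(|x_i-x_j|).
\]
Let $w_i=w(\cdot-x_i)$ and $\bar w=\sum\sigma_iw_i$, summed over the extended
configuration. Let $\Z_\xi$ be the space of reflection-invariant combinations of
the first derivatives of the $w_i$. Let $X$ be the space of functions in $H^2\cap
W^{2,2N}(\Omega_\ell)$ with Neumann boundary conditions. We identify these spaces
for nearby $\ell$ by rescaling $t$.

\begin{lemma}\label{red}
For admissible $\xi$ and large $d$ there is a $\phi\in X$, locally unique and of
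class $C^1$ in $\xi$, such that $u=\bar w+\phi$ satisfies
\[
\Res(u)\in\Z_\xi,\qquad\phi\perp\Z_\xi\text{ in }L^2(\Omega_\ell),\qquad
\norm[X]{\phi}+\norm[X]{\partial_\xi\phi}\lesssim\eps^{1/2+\beta}.
\]
Let $\F(\xi)$ have the components $\F_i=-m_i\sigma_i\int_{\R^N}\Res(u)\nabla w_i$
and, in the place of $\ell$, the integral $\tau(u)$ taken over $\Pi$. Then
\begin{equation}\label{force}
|\F-\nabla H|+|D\F-D^2H|\lesssim\eps^{1+\beta/2}.
\end{equation}
If all $\F_i$ vanish, then $u$ is a string. In that case the kernel of
$-\Delta+1-f'(u)$ has dimension at most that of the kernel of the Jacobian of
$(\F_i)$ at fixed $\ell$.
\end{lemma}

\begin{proof}
Let $B_i$ be the ball of radius $(\frac12-\beta)d$ about $x_i$. We have
\begin{gather*}
\eps^{1/2-\beta}\lesssim w_i\ \text{ and }\ \sum_{j\ne i}w_j\lesssim
\eps^{1/2+\beta}\ \text{ in }B_i,\qquad
\sum_jw_j\lesssim\eps^{1/2-\beta}\ \text{ outside all }B_i,\\
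w_iw_j\lesssim\eps\ \text{ in }\R^N\text{ for }i\ne j.
\end{gather*}
Outside a region of polynomial size all the $w_i$ are negligible and decay
exponentially. So the pointwise bounds below pass to integrals with the loss of a
power of $d$.

{\em Existence.} By \eqref{beta}, $\Res(\bar w)=\sum\sigma_if(w_i)-f(\bar w)$ is
$\lesssim\eps^{1/2+\beta}$ in $L^2\cap L^{2N}$. The operator $-\Delta+1-f'(\bar
w)$ differs by $o(1)$ from $-\Delta+1-f'(w_i)$ in $B_i$, and from $-\Delta+1$ away
from the points. A partition of unity with gradients $O(1/d)$ and the
nondegeneracy of $w$ show that it is uniformly invertible modulo $\Z_\xi$ on
$\Z_\xi^\perp$ in $L^2$. By elliptic estimates the inverse has norm $\lesssim1$
from $L^2\cap L^{2N}$ to $X$. The contraction principle and the implicit function
theorem now give $\phi$. In particular, $v_i=u-\sigma_iw_i$ satisfies
$|v_i|\lesssim\eps^{1/2+\beta}$ and $|v_i|\le w_i/2$ in $B_i$.

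Denote a derivative in $\xi$ by a dot. Modulo $\Z_\xi$ and terms
$\lesssim\eps^{1/2+\beta}$, the equation for $\dot\phi$ has the right-hand side
$\sum(f'(u)-f'(w_i))\,\sigma_i\dot w_i$. In $B_i$ we have
$|f'(u)-f'(w_i)|\,w_i\le C|v_i|$. Outside the balls we use \eqref{beta}. So this
term is also $\lesssim\eps^{1/2+\beta}$, and the bound on $\dot\phi$ follows.

{\em The components $\F_i$.} Since $\nabla w_i$ is in the kernel of
$-\Delta+1-f'(w_i)$,
\[
\F_i=m_i\sigma_i\int_{\R^N}N_i\,\nabla w_i,\qquad
N_i=f(u)-\sigma_if(w_i)-f'(w_i)\,v_i .
\]
We claim that $\big(N_i-\sum_{j\ne i}\sigma_jf(w_j)\big)w_i\lesssim\eps^{1+\beta}$.
In $B_i$, Taylor's formula gives $|N_i|w_i\le Cw_i^{p-2}v_i^2$, and
$f(w_j)w_i\lesssim\eps\,w_j^{p-2}$. In $B_j$ with $j\ne i$, both $w_i$ and
$f(u)-\sum_l\sigma_lf(w_l)$ are $\lesssim\eps^{1/2+\beta}$, and
$f'(w_i)\,v_iw_i\lesssim\eps\,w_i^{p-2}$. Outside the balls each term is
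$\lesssim\eps^{p(1/2-\beta)}$. This proves the claim.

The same three bounds hold after one differentiation in $\xi$. Indeed, inside the
balls $f$ is expanded only where it is smooth, and outside them only $f'$ occurs.
The factors growing linearly in $t$ that come from $\dot\ell$ are absorbed by
$w_i$. Now \eqref{psi} gives \eqref{force} for the $\F_i$.

{\em The tension.} On $\Pi$ we have $\sum w_i\lesssim\eps^{1/2-\beta/4}$. So $F(u)$
and all terms containing $\phi$ contribute $\lesssim\eps^{1+\beta/2}$. What remains
is $\sum_{i,j}\sigma_i\sigma_j\int_\Pi B(w_i,w_j)$, where
$B(a,b)=\frac12(\nabla a\cdot\nabla b+ab)-a_tb_t$. By the divergence theorem,
\begin{align*}
2\int_\Pi B(w_i,w_j)&=\int_{t<\ell/2}\big(f(w_i)\,\partial_tw_j+f(w_j)\,\partial_tw_i\big)\\
&=-\int_{t>\ell/2}\big(f(w_i)\,\partial_tw_j+f(w_j)\,\partial_tw_i\big).
\end{align*}
If $x_i$ and $x_j$ are on the same side of $\Pi$, this is
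$\lesssim\eps^{p(1/2-\beta/4)}$. If $x_i$ is on the left and $x_j$ on the right, it
equals $\int_{\R^N}f(w_i)\,\partial_tw_j=-\partial_{t_j}\Psi(|x_i-x_j|)$ up to an
error $\lesssim\eps^{1+\beta}$. Only the bonds that cross $\Pi$ matter, and their
sum is $\partial_\ell H$. The derivatives in $\xi$ obey the same bounds.

{\em The kernel.} If all $\F_i$ vanish, then $\Res(u)\in\Z_\xi\cap\Z_\xi^\perp$, so
$u$ is a string. Let $L=-\Delta+1-f'(u)$. Write an element of $\ker L$ as $\dot
u+\psi$, where $\dot\ell=0$ and $\psi\perp\Z_\xi$. Since $L\dot u\in\Z_\xi$, also
$L\psi\in\Z_\xi$, and hence $\psi=0$. Then $L\dot u=0$, so all $\dot\F_i$ vanish.
\end{proof}

\section{Proof of Theorem \ref{string}}

Fix a small angle $\alpha>0$ and put $s=\tan\alpha$. In the $(t,y_0)$-plane take
the six vertices
\begin{alignat*}{3}
A_0&=(0,0),&\quad A_1&=(0,1+s),&\quad A_2&=(0,-2-s),\\
B_0&=(1,0),& B_1&=(1,1),& B_2&=(1,-2).
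\end{alignat*}
Join them by seven edges $e$, with lengths $L_e$, stresses $a_e$, and weights
$m_e$ as follows, where $j=1,2$:
\[
\begin{array}{c|cccc}
e&A_jB_j&A_0B_0&A_0A_j&B_0B_j\\ \hline
L_e&\sec\alpha&1&j+s&j\\
a_e&\sec\alpha&-2&-s&s\\
m_e&1&1&1/2&1/2
\end{array}
\]
Let the $A_j$ move in $\{t=0\}$ and the $B_j$ in $\{t=\ell\}$, with $\ell$
variable. A direct check at each vertex and for $\ell$ shows that
\begin{equation}\label{bal}
\sum a_e\dot L_e=0\quad\text{for every variation, and in particular}\quad
\sum a_eL_e=0 .
\end{equation}
We choose $\alpha<\pi/18$ so small that $\cos\alpha>1-\beta/4$ and
\begin{equation}\label{gam}
\gamma:=\sum a_eL_e\log\frac{|a_e|}{m_e}
=2\sec^2\!\alpha\,\log\sec\alpha-2\log2-2s^2\log2s\ne0 .
\end{equation}

\begin{lemma}\label{model}
For large $d$, a dilate of a small perturbation of this graph carries an
admissible configuration $\xi_0$, with equally spaced points on each edge, such
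that
\begin{enumerate}
\item $\nabla H(\xi_0)=0$;
\item on configurations in the plane $z=0$ with $A_0$ fixed, the Hessian of $H$
has an inverse of norm $\lesssim\eps^{-1}$, both for variable and for fixed
$\ell$;
\item for displacements in each direction $z_j$, all but two eigenvalues $\mu$ of
the Hessian satisfy $\eps\lesssim|\mu|$.
\end{enumerate}
The signs $\sigma_i$ can be changed so that $H$ becomes $-H$.
\end{lemma}

\begin{proof}
Define $d_e$ by $m_e|\Psi'(d_e)|=|a_e|\,|\Psi'(d)|$. By \eqref{bes},
$d_e=d-\log(|a_e|/m_e)+o(1)$. Put $r_e=dL_e/d_e$. For vertex positions $\mathbf v$
with edge lengths $L_e(\mathbf v)$, let
\[
h(\mathbf v)=-\frac1{|\Psi'(d)|}\sum m_e\,(\sign a_e)\,r_e\,
\Psi\Big(\frac{L_e(\mathbf v)}{r_e}\Big).
\]
Let $\mathbf v^0$ denote the vertices above. By \eqref{bal}, $d\,\mathbf v^0$ is a
critical point of $h$. The Hessian there is
\[
Q=\frac1d\sum\frac{a_e}{L_e}\left(\frac{d_e\Psi''(d_e)}{\Psi'(d_e)}\,\dot L_e^2
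+|\dot{\mathbf v}_e^\perp|^2\right),
\]
where $\dot{\mathbf v}_e^\perp$ is the component, normal to $e$, of the relative
displacement of its endpoints.

Consider first the six-dimensional space of planar variations that fix $A_0$. If
all $\dot L_e$ vanish, then the vertical edges, the edge $A_0B_0$, and the edge
$A_1B_1$ show in turn that the variation is zero. So $\dot{\mathbf v}\mapsto\dot L$
is an isomorphism onto the hyperplane $\sum a_e\dot L_e=0$. On this hyperplane
\[
Q=Q_0+O(1/d),\qquad Q_0=-\sum a_e\dot L_e^2/L_e .
\]
A null vector of $Q_0$ has $(a_e\dot L_e/L_e)$ parallel to $(a_e)$. Hence the
kernel of $Q_0$ is spanned by the dilation $\mathbf v^0$, and $Q_0$ is
nondegenerate on the complement $\{\dot\ell=0\}$. Moreover, $Q(\mathbf
v^0,\cdot)=O(1/d)$, and \eqref{bes}, \eqref{bal}, and \eqref{gam} give $Q(\mathbf
v^0,\mathbf v^0)=(\gamma+o(1))/d$. Thus $Q^{-1}=O(d)$, whether $\ell$ is variable
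or fixed.

In a direction $z_j$, the form $d\,Q$ is the graph Laplacian with the conductances
$a_e/L_e$. A null vector produces a constant current along each of the three paths
from $A_0$ to $B_0$. The total resistance of the path $A_0A_jB_jB_0$ is
\[
-\frac{j+s}s+1+\frac js=0 .
\]
So the null vector has equal values at $A_0$ and $B_0$, the edge $A_0B_0$ carries
no current, and the other two currents are opposite. The kernel therefore has
dimension at most two.

Now let $\nu=d^{2N+10}$, and choose odd integers $\nu_e$ with $|\nu_e-\nu
r_e|\le1$. Replace $r_e$ by $\nu_e/\nu$ in $h$. This changes the gradient by
$O(d/\nu)$. So the new function has a planar critical point $\mathbf v$ within
$O(d^2/\nu)$ of $d\,\mathbf v^0$, with Hessian $Q+O(d^2/\nu)$. Divide each edge of
$\nu\mathbf v$ into $\nu_e$ equal bonds. The edges with $a_e<0$ are exactly those
at $A_0$, and the $\nu_e$ are odd. So we can choose the signs with
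$\sigma_i\sigma_j=\sign a_e$ on every bond of $e$, giving $A_0$ the sign $-$ and
the other vertices the sign $+$. The resulting graph is bipartite, so we can also
reverse all the products $\sigma_i\sigma_j$.

Edges of the reflected graph meet at angles of about $\pi/2-\alpha$ or more, and
$\Pi$ bisects the three bonds that it meets. So the configuration is admissible.
Split a displacement into a part that is affine on each edge and a part that
vanishes at the vertices. On equally spaced configurations $H=\nu\,|\Psi'(d)|\,h$,
and the interior points are in equilibrium. This proves (i). The two parts are
orthogonal for the Hessian. On the second part the Hessian is a direct sum of
discrete Dirichlet Laplacians, multiplied by $\pm m_e\Psi''$ or $\pm
m_e\Psi'/d_e$, up to factors $1+o(1)$. This proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{string}]
Consider planar configurations with $A_0$ fixed. By uniqueness $\phi$ is radial in
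$z$, so the $z$-components of $\F$ vanish. The $y_0$-component at $A_0$ vanishes
as soon as the other $\F_i$ do. To see this, use
$\int_{\Omega_\ell}\Res(u)\,\partial_{y_0}u=0$ and the fact that
$\partial_{y_0}u-\sum\sigma_i\partial_{y_0}w_i$ is exponentially small.

By \eqref{force}, Lemma \ref{model}(ii), and $D^3H\lesssim\eps$, the map $\F$ has a
zero within $\eps^{\beta/4}$ of $\xi_0$. It gives a string $U_{\ell_0}$ with zero
tension. Since the Jacobian at fixed $\ell$ is invertible, this string extends to
a $C^1$ family $U_\ell$. By Lemma \ref{id}, $e'=\tau(U_\ell)$. Hence $e$ is of class
$C^2$, and $e''(\ell_0)$ is the Schur complement of the fixed-$\ell$ block in
$D\F$. By \eqref{force} and Lemma \ref{model}(ii), it is nonzero and has the sign
of the corresponding Schur complement in $D^2H(\xi_0)$. Replacing $H$ by $-H$ if
necessary and taking $\I$ small, we obtain \ref{s1}.

By Lemma \ref{red}, \eqref{force}, and Lemma \ref{model}(ii) and (iii), the kernel
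in \ref{s2} has dimension at most $2n+1$. The listed functions belong to it. They
are independent because $U_\ell$ is exponentially close to $\bar w$ in $C^1$, and
no nontrivial combination of the corresponding vector fields vanishes at both
$A_0$ and $A_1$.

We compute $M_0$ on $\Pi$, as we did for $\tau$ in Lemma \ref{red}. The region
$|y|\ge5\ell_0$ is negligible by the maximum principle. In the rest of $\Pi$ the
weight $y_0$ costs only a power of $d$, so $F(u)$ and the terms containing $\phi$
are again negligible. By radial symmetry, $\int_\Pi y_0B(w_i,w_i)$ is the height of
$x_i$ times $\int_\Pi B(w_i,w_i)$, which is also negligible. For $i\ne j$ we have
$w_iw_j\lesssim\eps^{6/5}$ on $\Pi$, unless $x_ix_j$ is one of the three bonds that
cross $\Pi$. For such a bond, replacing $y_0$ by the height of its midpoint causes
an error $O(d^N\eps)$, which is $o(\ell_0|\Psi'(d)|)$ by the choice of $\nu$. The
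three bonds contribute $\pm(1,1,-2)\,|\Psi'(d)|$ to the tension, at the heights
$(1+\frac s2,-2-\frac s2,0)\,\ell_0$, up to relative errors $o(1)$. Hence
\[
|M_0(U_{\ell_0})|=(1+o(1))\,\ell_0\,|\Psi'(d)|\ne0 .
\]

Finally, both signs occur among the $\sigma_i$. The highest points of the
configuration are the translates of $A_1$ by $2\ell_0\mathbb Z$, and all others are
lower by at least $\frac12d\sin\alpha$. This proves \ref{s4}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{fin}}

From now on $d$ and the family $U_\ell$ are fixed, and $k\to\infty$. We treat the
two theorems together. For Theorem \ref{main}, let $K$ be the space of
$H^1$-solutions of $-\Delta\psi+V\psi=0$ that depend only on $|x'|$ and $z$, with
the $L^2$-norm. By \eqref{lim} it is finite dimensional, and its elements are
$O(e^{-|x|/2})$. For Theorem \ref{fin} it suffices to treat a sequence
$k\to\infty$ with potentials $V=V_k$ as in the statement, and we put $K=\{0\}$. Let
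$W=1-V$.

For $\omega\in S^n\subset\R^{n+1}$, let $U_{\ell,\omega}$ be $U_\ell$ rotated in $y$
so that its axis $e_0$ goes to $\omega$. For $q=(\ell,\omega,\zeta)\in\I\times
S^n\times\R^n$ and $x'=\rho\,(\cos\theta,\sin\theta)$, introduce the coordinates
\[
R=k\ell/\pi,\qquad t=R\,\theta,\qquad y=(\rho-R,\,z-\zeta).
\]
Then $|y|$ is the distance from $x$ to the circle $\{y=0\}$, and
\begin{equation}\label{lap}
\Delta=\Delta_y+\frac1\rho\,\partial_{y_0}+\frac{R^2}{\rho^2}\,\partial_t^2,\qquad
dx=\frac\rho R\,dt\,dy .
\end{equation}
Fix a smooth cutoff $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put
\[
u_q=\chi(|y|/\sqrt k)\,U_{\ell,\omega}(t,y).
\]
Let $\Z_q$ be the kernel of the linearization at $U_{\ell,\omega}$, multiplied by
the same cutoff. These functions are $D_k$-invariant, as are all functions below.
We use the norm
\[
\norm{\phi}=\sup\frac{|\phi|}\Lambda,\qquad\Lambda=e^{-|y|/4}+e^{-|x|/4}.
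\]
Since $\log\Lambda$ is $\frac14$-Lipschitz,
\begin{equation}\label{conv}
(G+|\nabla G|)*\Lambda\le C\Lambda .
\end{equation}

\begin{lemma}\label{lin}
For large $k$, every $q$, and every $h$ with $\norm h<\infty$, the problem
\[
\big(-\Delta+V-f'(u_q)\big)\phi=h+Z,\qquad Z\in\Z_q+K,\qquad\phi\perp\Z_q+K
\]
has a unique solution with $\norm\phi<\infty$. It satisfies
$\norm\phi+\norm{\nabla\phi}+\norm Z\le C\norm h$, with $C$ independent of $k$ and
$q$.
\end{lemma}

\begin{proof}
The equation reads $\phi=G*\big((W+f'(u_q))\phi+h+Z\big)$, and the coefficient of
$\phi$ vanishes at infinity. By the Fredholm alternative and \eqref{conv}, it
suffices to exclude a sequence $k\to\infty$ along which $\norm\phi+\norm Z=1$ and
$\norm h\to0$. We pass to subsequences freely.

Near the circle, in the coordinates $(t,y)$, the functions $\phi$ converge locally
uniformly to a Neumann solution of
$(-\Delta+1-f'(U_{\ell,\omega}))\phi=Z_\infty$ that is $O(e^{-|y|/4})$. Here
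$Z_\infty$ lies in the kernel and the limit is orthogonal to the kernel. Hence both
vanish.

Near the origin, in the case of Theorem \ref{main}, the limit is rotation
invariant in $x'$, is $O(e^{-|x|/4})$, is orthogonal to $K$, and is mapped into $K$
by $-\Delta+V$. So it vanishes, and so does the limit of the $K$-component of $Z$.
In the case of Theorem \ref{fin} the limit solves $-\Delta\phi+V_*\phi=0$, where
$V_*\ge v$ is a weak$^*$ limit of the potentials. So it vanishes again.

Thus $\norm Z\to0$, and $\phi\to0$ uniformly within any fixed distance of the
origin or of the circle. Outside these sets $|W+f'(u_q)|$ is as small as we wish.
Now \eqref{conv} gives $\norm\phi\to0$, a contradiction.
\end{proof}

Put $\vartheta=\min\{1,p-2\}$, and let
\[
\delta^2=k^{-1/2}+\sup_{|x|\ge\sqrt k}|W|,\qquad B=\{\psi\in K:|\psi|_2\le\delta\}.
\]
Then $\delta\to0$. This is the only place where the rate in \eqref{lim} enters.

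\begin{lemma}\label{ring}
For large $k$ and all $q$ and $\psi\in B$ there is a $\phi\perp\Z_q+K$, unique in a
ball of fixed small radius, such that $u=u_q+\psi+\phi$ satisfies
$\Res(u)\in\Z_q+K$. We have $\norm\phi+\norm{\nabla\phi}=o(\delta)$. The function
$g(q,\psi)=E(u)/2k$ is of class $C^1$, and
\begin{enumerate}
\item\label{r1} at its critical points $u$ solves \eqref{eq};
\item\label{r2} $g=e(\ell)+o(1)$ uniformly;
\item\label{r3} $\partial_\psi g\cdot\psi<0$ when $|\psi|_2=\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{lap} and the decay of $U_\ell$, $\norm{\Res(u_q)}\le C\delta^2$. The
equation for $\phi$ is that of Lemma \ref{lin} with
\[
h=-\Res(u_q)+f(u_q+\psi+\phi)-f(u_q)-f'(u_q)\,\phi .
\]
Since $\psi$ is exponentially small in $k$ on the support of $u_q$, we have $\norm
h\le C\big(\delta^2+(\delta+\norm\phi)^{1+\vartheta}\big)$. The Lipschitz constant of
$h$ in $\phi$ is small when $\norm\phi$ is small. The contraction principle gives
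$\phi$ and its bound, and \ref{r2} follows. The implicit function theorem, applied
to $u=G*(Wu+f(u)+Z)$ and the orthogonality conditions, shows that $u$ is $C^1$ in
$(q,\psi)$.

Write $\Res(u)=\sum c_aZ_a+\psi'$, where $\psi'\in K$ and $(Z_a)$ is the basis of
$\Z_q$ given by Theorem \ref{string}\ref{s2}. Let $\partial_b$ be a derivative in
$R$, $\zeta$, or $\omega$. Differentiating the orthogonality conditions gives
\begin{equation}\label{der}
\begin{split}
2k\,\partial_bg&=\sum_ac_a\int\big(Z_a\,\partial_bu_q-\phi\,\partial_bZ_a\big)
+\int\psi'\,\partial_bu_q,\\
2k\,\partial_\psi g\cdot\dot\psi&=\int\Res(u)\,\dot\psi .
\end{split}
\end{equation}
Up to errors $o(1)$, the functions $\partial_bu_q$ form a basis of $\Z_q$. So after
the first equation is divided by $2k$, the matrix that takes $(c_a,\psi')$ to these
derivatives is close to a fixed invertible one. This proves \ref{r1}. Finally, for
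$|\psi|_2=\delta$,
\[
2k\,\partial_\psi g\cdot\psi=-\int f(u)\,\psi=-\int|\psi|^p+o(\delta^p)<0,
\]
because $\norm\phi=o(\delta)$ and the contribution of $u_q$ is exponentially small
in $k$.
\end{proof}

The same construction applies to two simpler problems. In the first, $V\equiv1$
and $K=\{0\}$, and the weight is $e^{-|y|/4}$. Its reduced function
$g^\infty(\ell,\omega)$ does not depend on $\zeta$, so its critical points give
solutions of \eqref{aut}. In the second, $u_q$ and $\Z_q$ are omitted, and the
weight is $e^{-|x|/4}$. There $\norm\phi\le C|\psi|_2^{1+\vartheta}$. So the
computation for \ref{r3} shows that $0$ is the only critical point in $B$ of its
reduced function $g^0(\psi)$.

Fix $k$ and let $|\zeta|\to\infty$. By \eqref{lim}, the local limits of $\phi$ near
the circle and near the origin solve these two problems, and so they are
determined by uniqueness. Dominated convergence in $E(u)$ and in \eqref{der} gives
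\begin{equation}\label{infty}
g(q,\psi)\to g^\infty(\ell,\omega)+g^0(\psi),
\end{equation}
together with the first derivatives in $(\ell,\omega,\psi)$, uniformly in these
variables.

\begin{lemma}\label{uniq}
Let $n\ge1$. As $k\to\infty$, the critical points of $g^\infty$ approach the two
points $(\ell_0,\pm e_0)$. For large $k$, $g^\infty$ takes at most one critical
value near each of them.
\end{lemma}

\begin{proof}
Let $u_k$ be the solutions of \eqref{aut} given by a sequence of critical points,
with $\zeta=0$ and parameters that tend to $(\ell,\omega)$. Divide
$P_j(u_k,\R^N)=0$ by $2k$ and pass to the limit. By Lemma \ref{id} we get
$e'(\ell)=0$ and $M_0(U_\ell)\,\omega_j=0$ for $j\ge1$. By Theorem \ref{string},
$\ell=\ell_0$ and $\omega=\pm e_0$.

Suppose that $u_k$ and $\tilde u_k$ are two such sequences with the same limit
$U=U_{\ell_0,\pm e_0}$ and different energies. Translate them in $z$, by $o(1)$, so
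that $\int z\,u_k^2=\int z\,\tilde u_k^2=0$. Choose $\mu_k$ so that $v_k=\tilde
u_k(\mu_k\,\cdot)$ has the same mean radius $\int\rho\,v_k^2/\int v_k^2$ as $u_k$.
Then $\mu_k\to1$. In the coordinates $(t,y)$ of $u_k$, both $u_k$ and $v_k$
converge to $U$, and they and their gradients are $O(e^{-|y|/5})$. Also
\[
-\mu_k^{-2}\Delta v_k+v_k=f(v_k).
\]
Let
\[
s_k=\sup e^{|y|/5}\,|v_k-u_k|+|\mu_k-1|,
\]
which is positive because the energies differ. On a subsequence,
$(v_k-u_k)/s_k\to\eta$ in $C^1_{\rm loc}$ and $(\mu_k-1)/s_k\to\dot\mu$, where
\[
\big(-\Delta+1-f'(U)\big)\eta=-2\dot\mu\,\Delta U .
\]
The last step in the proof of Lemma \ref{lin}, with the weight $e^{-|y|/5}$, shows
that $(\eta,\dot\mu)\ne0$. By Theorem \ref{string}\ref{s2}, $\eta$ is the derivative
at $U$ of the family
\begin{equation}\label{fam}
U_{\mu\ell_0,\omega}(\mu t,\,\mu y-a)
\end{equation}
in some direction $(\dot\mu,\dot\omega,\dot a)$.

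By Lemma \ref{id}, the integrals $\int z_j\big(\mu^{-2}|\nabla_zv|^2+v^2-2F(v)\big)$
vanish for $(v,\mu)=(u_k,1)$ and for $(v,\mu)=(v_k,\mu_k)$. Subtract, divide by
$2ks_k$, and pass to the limit. It follows that the same integrals over
$\Omega_{\ell_0}$, evaluated on \eqref{fam}, have zero derivative in the direction
$(\dot\mu,\dot\omega,\dot a)$. By Lemma \ref{id} they are equal to
\[
\mu^{1-N}\ell_0\,e'(\mu\ell_0)\qquad\text{and}\qquad
\mu^{-N}\ell_0\,\big(M_0(U_{\mu\ell_0})\,\omega_j+a_j\,e'(\mu\ell_0)\big)
\]
for $j=0$ and $j\ge1$, respectively. Since $e'(\ell_0)=0$, $e''(\ell_0)\ne0$, and
$M_0(U_{\ell_0})\ne0$, we obtain $\dot\mu=0$ and $\dot\omega=0$. So $\eta=-\dot
a\cdot\nabla_yU$.

Finally, $u_k^2$ and $v_k^2$ have the same mean value of $y$. In the limit,
$\int(y-\bar y)\,U\eta=0$, where $\bar y$ is the mean value of $y$ for $U^2$. This
gives $\dot a=0$, a contradiction.
\end{proof}

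\begin{proof}[Proof of Theorems \ref{main} and \ref{fin}]
By \eqref{infty}, $g$ extends continuously to the compact space
\[
Y=\I\times S^n\times\big(\R^n\cup\{\infty\}\big)\times B,
\]
where the third factor is a point if $n=0$. So do its derivatives in
$(\ell,\omega,\psi)$. Let $c_*=\min\{g:\ell=\ell_0\}-1/k$. By Lemma
\ref{ring}\ref{r2}, $c_*\to e(\ell_0)$, and $\ell\to\ell_0$ uniformly on $\{g\ge
c_*\}$. We claim that $g$ has a critical point in this set with $\zeta\ne\infty$.

If $n=0$, a maximum point of $g$ will do, by Lemma \ref{ring}\ref{r3}. Let $n\ge1$,
and suppose that the claim is false. Call a point with $\zeta=\infty$ critical if
the derivatives of $g$ in $(\ell,\omega,\psi)$ vanish there, and let $\mathcal C$ be
the set of such points. By Lemma \ref{uniq}, $g$ takes at most two values on
$\mathcal C$. Moreover, $\mathcal C$ lies in two disjoint contractible open subsets
of the connected space $Y$, so $\cat_Y\mathcal C\le1$.

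Near every other point of $\{g\ge c_*\}$ there is a smooth vector field along which
$g$ increases strictly. Near points with $\zeta=\infty$ we take it without a
$\zeta$-component, and near points with $\psi\in\partial B$ we take $-\psi$.
Combining these fields by partitions of unity gives the usual deformation lemma for
the superlevel sets of $g$ above $c_*$. The flow stays in $Y$, because it points
inward on $\partial B$ and $\{g\ge c_*\}$ does not meet $\ell\in\partial\I$.

The set $\{\ell=\ell_0,\ \psi=0\}$ is a copy of $S^n\times S^n$ and a deformation
retract of $Y$, so it has category $3$ in $Y$. Hence
\[
c_j=\sup\big\{c:\cat_Y\{g\ge c\}\ge j\big\}>c_*,\qquad j=1,2,3 .
\]
By the Lusternik--Schnirelmann argument, each $c_j$ is a value of $g$ on $\mathcal
C$, and the three are distinct since $\cat_Y\mathcal C\le1$. This contradiction
proves the claim.

By Lemma \ref{ring}, we obtain a $D_k$-invariant solution $u_k$ of \eqref{eq} with
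\[
E(u_k)=2k\,\big(e(\ell_0)+o(1)\big).
\]
This gives the asymptotics of the eigenvalue, with
$\kappa=\big(4p\,e(\ell_0)/(p-2)\big)^{(p-2)/p}$ when $V^\infty=1$. In the
coordinates $(t,y)$, every subsequence of $u_k$ has a further subsequence that
converges to some $U_{\ell_0,\omega}$. So $u_k$ is nodal for large $k$. If
infinitely many $u_k$ were fixed by a rotation outside $D_k$, they would be fixed
by a rotation through an angle in $[2\pi/3k,\pi/k]$. Then $U_{\ell_0}$ would have a
period in $[2\ell_0/3,\ell_0]$, contrary to Theorem \ref{string}\ref{s4}.
\end{proof}

Corollary \ref{rad} is a special case of Theorem \ref{main}. The following
questions are not answered by our method.
\begin{enumerate}
\item Does \eqref{lim} alone guarantee a solution of \eqref{ev}? Without symmetry,
the perturbation of the energy of a ring is a sum of $2k$ different terms, and it
need not be small.
\item Can $k_0$ in Theorem \ref{fin} be chosen independently of $\varrho$? In
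particular, does every even potential satisfying \eqref{lim} admit a solution?
\item For which potentials are infinitely many of the minimax levels of \cite{PT}
eigenvalues?
\end{enumerate}

\begin{thebibliography}{99}
\small

\bibitem{AMS} A. Ambrosetti, A. Malchiodi, and S. Secchi, Multiplicity results for
some nonlinear Schr\"odinger equations with potentials, {\em Arch. Ration. Mech.
Anal.} 159 (2001), 253--271.

\bibitem{AMPW} W. Ao, M. Musso, F. Pacard, and J. Wei, Solutions without any
symmetry for semilinear elliptic problems, {\em J. Funct. Anal.} 270 (2016),
884--956.

\bibitem{BaL} A. Bahri and P.-L. Lions, On the existence of a positive solution of
semilinear elliptic equations in unbounded domains, {\em Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire} 14 (1997), 365--413.

\bibitem{BW} T. Bartsch and M. Willem, Infinitely many nonradial solutions of a
Euclidean scalar field equation, {\em J. Funct. Anal.} 117 (1993), 447--460.

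\bibitem{BeL} H. Berestycki and P.-L. Lions, Nonlinear scalar field equations II,
{\em Arch. Ration. Mech. Anal.} 82 (1983), 347--375.

\bibitem{CDS} G. Cerami, G. Devillanova, and S. Solimini, Infinitely many bound
states for some nonlinear scalar field equations, {\em Calc. Var.} 23 (2005),
139--168.

\bibitem{CPS} G. Cerami, D. Passaseo, and S. Solimini, Infinitely many positive
solutions to some scalar field equations with nonsymmetric coefficients, {\em Comm.
Pure Appl. Math.} 66 (2013), 372--413.

\bibitem{CW} M. Clapp and T. Weth, Multiple solutions of nonlinear scalar field
equations, {\em Comm. Partial Differential Equations} 29 (2004), 1533--1554.

\bibitem{dPWY} M. del Pino, J. Wei, and W. Yao, Infinitely many positive solutions
of nonlinear Schr\"odinger equations with non-symmetric potentials,
arXiv:1309.7196.

\bibitem{DLY} Y. Deng, C.-S. Lin, and S. Yan, On the prescribed scalar curvature
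problem in $\R^N$, local uniqueness and periodicity, {\em J. Math. Pures Appl.} 104
(2015), 1013--1044.

\bibitem{DS} G. Devillanova and S. Solimini, Min-max solutions to some scalar field
equations, {\em Adv. Nonlinear Stud.} 12 (2012), 173--186.

\bibitem{Hi} J. Hirata, A positive solution of a nonlinear elliptic equation in
$\R^N$ with $G$-symmetry, {\em Adv. Differential Equations} 12 (2007), 173--199.

\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in
$\R^n$, {\em Arch. Ration. Mech. Anal.} 105 (1989), 243--266.

\bibitem{LU} S. Lorca and P. Ubilla, Symmetric and nonsymmetric solutions for an
elliptic equation on $\R^N$, {\em Nonlinear Anal.} 58 (2004), 961--968.

\bibitem{Ma} A. Malchiodi, Some new entire solutions of semilinear elliptic
equations on $\R^n$, {\em Adv. Math.} 221 (2009), 1843--1909.

\bibitem{MP} R. Molle and D. Passaseo, Infinitely many positive solutions of
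nonlinear Schr\"odinger equations, arXiv:1912.12254.

\bibitem{MPW} M. Musso, F. Pacard, and J. Wei, Finite-energy sign-changing
solutions with dihedral symmetry for the stationary nonlinear Schr\"odinger
equation, {\em J. Eur. Math. Soc.} 14 (2012), 1923--1953.

\bibitem{NT} W.-M. Ni and I. Takagi, Locating the peaks of least-energy solutions
to a semilinear Neumann problem, {\em Duke Math. J.} 70 (1993), 247--281.

\bibitem{PT} K. Perera and C. Tintarev, On the second minimax level of the scalar
field equation and symmetry breaking, arXiv:1208.1139.

\bibitem{St} W. A. Strauss, Existence of solitary waves in higher dimensions, {\em
Comm. Math. Phys.} 55 (1977), 149--162.

\bibitem{TW} K. Teng and Z. Wang, Nonradial solutions of the three-dimensional
nonlinear scalar field equation under the Berestycki--Lions conditions,
arXiv:2612.50556.

\bibitem{WY} J. Wei and S. Yan, Infinitely many positive solutions for the
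nonlinear Schr\"odinger equations in $\R^N$, {\em Calc. Var.} 37 (2010), 423--439.

\bibitem{Zh} X. Zhang, Infinitely many positive solutions of a nonlinear
Schr\"odinger equation without symmetry, arXiv:2612.31024.

\end{thebibliography}

\end{document}
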